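\documentclass[twocolumn]{revtex4}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newcommand{\calC}{{\cal C}}
\newcommand{\calE}{{\cal E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Esq}{E_{\rm sq}}
\newcommand{\rhoCS}{\rho_{\scriptscriptstyle CS}}

\begin{document}

\title{A no-cloning temperature for long-range entanglement\\
in thermal cluster states}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Raussendorf, Bravyi and Harrington showed that the entanglement length of the
three-dimensional thermal cluster state becomes finite at a temperature
between $0.30\,\Delta$ and $1.15\,\Delta$, where $\Delta$ is the energy gap.
We halve the upper bound, to
$T_*=\Delta/[2\ln(1+\sqrt2)]\approx0.567\,\Delta$. The new bound also covers
joint measurements on boxes of any fixed size, with classical feed-forward.
For that class of measurements we show that $T_*$ is the exact transition
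temperature in the limit of large boxes.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Measuring the interior of a spin system can leave its distant boundaries
entangled. The range over which this is possible is the entanglement
length~\cite{LE}. Raussendorf, Bravyi and Harrington (RBH) discovered that it
can be infinite in a thermal state~\cite{RBH}. For the cluster Hamiltonian on
the cubic lattice they placed the transition to a finite entanglement length
in the interval $0.30\,\Delta\le T_c\le1.15\,\Delta$. The lower end is a
numerically determined error-correction threshold~\cite{Ohno}. The upper end,
whose exact value is $\Delta/\ln(1+\sqrt2)$, is the temperature at which the
state becomes separable across a lattice plane.

The low-temperature construction has since been extended to quantum
networks~\cite{Pers} and to noisy boundaries~\cite{BGKT}, and a
two-dimensional example is now known~\cite{HK}. We know of no improvement of
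the upper bound. Kay {\em et al.}\ showed that $\Delta/\ln(1+\sqrt2)$ is the
exact threshold for purifying many copies of the state~\cite{KPDB}, so the
separability criterion cannot be pushed further. The percolation argument of
Barrett {\em et al.}\ applies above $13.1\,\Delta$ on the cubic
lattice~\cite{Barrett}. Fujii and Tamate obtained classical simulability above
a dephasing rate of $14.6\%$ from the Gottesman--Knill theorem~\cite{FT}. That
argument does not limit entanglement, since the RBH protocol is itself a
stabilizer protocol.

Here we show that the entanglement length is already finite at
\begin{equation}
\label{Tstar}
T_*=\frac{\Delta}{2\ln(1+\sqrt2)}\approx0.567\,\Delta ,
\end{equation}
exactly half of the RBH temperature. Between $T_*$ and $2T_*$ every lattice
plane still carries distillable entanglement. However, whatever passes through
a plane can be cloned, and a long sequence of planes produces so many clones
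that almost no entanglement is left for any one of them.

Let $\calC$ be an $l\times l\times d$ piece of the cubic lattice, with a qubit
on each site $u=(u_1,u_2,u_3)$ and $1\le u_3\le d$. The cluster
state~\cite{BR} is the ground state of
\begin{equation}
H=-\frac{\Delta}{2}\sum_{u\in\calC}X_u\prod_{v\sim u}Z_v ,
\end{equation}
where $v\sim u$ denotes nearest neighbors. Let $U$ be the product of
controlled-$Z$ gates over all edges. The Gibbs state at temperature
$T=1/\beta$ is
\begin{equation}
\label{CS}
\rhoCS=U\tau^{\otimes\calC}U^\dag,\quad
\tau=\frac{I+tX}{2},\quad t=\tanh\frac{\beta\Delta}{2}.
\end{equation}
This is the cluster state with independent $Z$-errors of probability
$p=(1-t)/2$. The temperatures $T_*$ and $2T_*$ correspond to $t=1/\sqrt2$ and
$t=\sqrt2-1$. For a graph with a single edge, Eq.~(\ref{CS}) gives the
{\em bond state}
\begin{equation}
\label{bond}
\omega=\tfrac14\,(I+t\,X\!\otimes\!Z+t\,Z\!\otimes\!X+t^2\,Y\!\otimes\!Y).
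\end{equation}

Let $A$ and $B$ be the faces $u_3=1$ and $u_3=d$. A measurement of the
interior has outcome $\alpha$ with probability $p_\alpha$ and leaves $AB$ in a
state $\rho_\alpha$. (All measurements have finitely many outcomes.) The
localizable entanglement is
\begin{equation}
\label{LEdef}
E(A,B)=\sup\sum_\alpha p_\alpha E[\rho_\alpha].
\end{equation}
The supremum runs over measurement patterns, that is, over assignments of an
arbitrary measurement to each interior spin. As in Ref.~\cite{RBH}, $E[\rho]$
is the two-qubit entanglement contained in $\rho$. We make this precise as the
supremum of the average entanglement of formation $E_F$ of a qubit pair that
the holders of $A$ and $B$ can obtain by local operations and classical
communication (LOCC). We define $T_c$ on cubes, $l=d$, as the supremum of the
temperatures at which $E(A,B)$ does not tend to zero.

We also consider more powerful measurements. In a protocol of {\em range} $b$,
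planes parallel to the coordinate planes divide the interior into a grid of
boxes with sides at most $b$, and each measurement acts jointly on one box. We
distinguish three kinds of protocol.
\begin{itemize}
\item {\em Fixed:} all measurements are chosen in advance.
\item {\em Feed-forward:} the layers of boxes are treated one after another,
from $A$ to $B$, and each measurement may depend on all earlier outcomes.
\item {\em Interactive:} the boxes are measured adaptively, repeatedly and in
any order.
\end{itemize}
The corresponding versions of Eq.~(\ref{LEdef}) are
$E_b\le E_b^\to\le E_b^\leftrightarrow$, with transition temperatures
$T_c(b)$, $T_c^\to(b)$ and $T_c^\leftrightarrow(b)$. They are nondecreasing in
$b$, and $E=E_1$.

Our main result, proved in Section~\ref{sec:UB}, is
\begin{equation}
\label{main}
E(A,B)\le8\sqrt l\;2^{-(d-1)/8}\quad\mbox{for}\quad T\ge T_*,
\end{equation}
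with a similar bound on $E_b^\to$ for every $b$. Hence $T_c\le T_*$.
Section~\ref{sec:LB} gives a matching protocol, based on a recent coding
theorem of Ahmed {\em et al.}~\cite{Ahmed}, so that
\begin{equation}
\label{exact}
\lim_{b\to\infty}T_c^\to(b)=T_* .
\end{equation}
It also shows that a bound like Eq.~(\ref{main}) has to depend on $l$. On very
wide samples, single-spin patterns create a Bell pair up to $0.64\,\Delta$.

\section{Lower bounds}
\label{sec:LB}

Let $h$ be the binary entropy, and let $T_h\approx0.478\,\Delta$ be the
temperature at which $2h(p)=1$.

\begin{theorem}
\label{thm:boxes}
For every $T<T_*$ there is a $b$ such that, whenever $l\ge2b$ and
$d\ge2b+2$, a feed-forward protocol of range $b$ creates a Bell pair between
$A$ and $B$ with average fidelity at least
\begin{equation}
\label{fid}
1-4\,l\,d\;2^{-l/(2b)} .
\end{equation}
The same holds with a fixed protocol for $T<T_h$, and with an interactive
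protocol for $T<2T_*$.
\end{theorem}

Since $E_F$ is convex and continuous, the localizable entanglement tends to
one when the fidelity does. This happens on cubes, and already for
$l\ge4b\log_2d$. The interactive statement is essentially a combination of
Refs.~\cite{KPDB,Pers} and is included for comparison. Together with the RBH
bound it gives $T_c^\leftrightarrow(b)\to2T_*$.

For the second result, let $c_k$ be the number of $k$-step self-avoiding walks
from the origin of the cubic lattice. The connective constant
$\mu=\lim c_k^{1/k}$ obeys $\mu\le4.7387$~\cite{PT}, so that
$\Delta/\ln\mu>0.64\,\Delta$.

\begin{theorem}
\label{thm:wide}
Let $T<\Delta/\ln\mu$. Then $\lim_{l\to\infty}E(A,B)=1$ for every odd $d\ge3$.
Moreover, there is a constant $C=C(T)$ such that $E(A,B)\to1$ as odd
$d\to\infty$ with $\ln l\ge C\,d\ln^2d$.
\end{theorem}

Both proofs use the measurement pattern of RBH, so we first list the
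properties established in Sec.~II of Ref.~\cite{RBH}. Take an
$n\times n\times n'$ cluster state, with $n,n'\ge3$ odd, subject to
$Z$-errors.

(a) A fixed pattern of $X$- and $Z$-measurements in the interior, followed by
measurements within the two end faces, leaves an encoded qubit on each face.
In the absence of errors these form a Bell pair, up to a Pauli operator
determined by the outcomes.

(b) Some errors are harmless or are identified individually. The remaining
error locations are the edges of two pieces $G_e$, $G_o$ of a cubic lattice.
All qubits of one piece have the same parity of $u_1+u_2+u_3$. Each piece has
two opposite rough faces, formed by dangling edges, and a path between them
has at least $(n+1)/2$ edges.

(c) The outcomes determine the syndrome, which is the parity of the number of
errors at each vertex of $G_e$ and $G_o$. An error set with zero syndrome
changes the Bell pair only if it has an odd number of edges on a rough face.

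In the last case the error set contains a {\em crossing}, a self-avoiding path
between opposite rough faces. A crossing has zero syndrome. The number of
crossings of length $k$ in the two graphs is at most $2nn'\min(c_k,5^k)$.

We need the following standard estimate~\cite{DKLP}. Suppose that within each
graph the errors are independent, with probabilities at most $1/400$. Correct
the error set $\calE$ by a smallest set $\calE'$ with the same syndrome. If
this fails, $\calE+\calE'$ contains a crossing $\gamma$. At least half of
$\gamma$ lies in $\calE$, since otherwise $\calE'+\gamma$ would be smaller
than $\calE'$. For a given crossing of length $k$ this has probability at most
$2^k400^{-k/2}=10^{-k}$. Therefore
\begin{equation}
\label{peierls}
P_{\rm fail}\le2nn'\!\!\sum_{k\ge(n+1)/2}\!\!2^{-k}\le4nn'\,2^{-n/2}.
\end{equation}

{\em Proof of Theorem~\ref{thm:boxes}.} We purify the bonds between adjacent
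boxes and merge them into a much colder cluster state with one qubit per box.
The merging is the valence-bond construction of Ref.~\cite{VC}, in the
deterministic form used in Refs.~\cite{KPDB,Pers}.

Let $b$ be large and even. For $L\ge2b$ the interval $[L/b,2L/b]$ contains an
odd integer. Hence each of $l$ and $d-2$ can be split into an odd number of
parts with lengths between $b/2$ and $b$. This divides the interior into
boxes, and $A$ and $B$ into rectangles. We call both kinds of region
{\em cells}. The cells form an $n\times n\times n'$ lattice with $n,n'$ odd,
$l/b\le n\le l$ and $n'\le d$.

First undo the controlled-$Z$ gates inside each box, inside $A$, and inside
$B$. Consider a box and an adjacent cell. An edge between them that avoids the
rim of their common face is now an isolated edge of the remaining graph. By
Eq.~(\ref{CS}) it is a tensor factor in the state $\omega$. The two cells thus
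share at least $(b/2-2)^2$ copies of $\omega$. We discard all other qubits.

Next we turn these copies into one two-qubit cluster state $|\phi_2\ra$ with
infidelity at most $\epsilon=1/2400$. Since $Z_1|\phi_2\ra=X_2|\phi_2\ra$,
teleportation through $\omega$ realizes the qubit channel with independent
$X$- and $Z$-flips of probability $p$. Ahmed {\em et al.}\ proved that this
channel has positive quantum capacity for every
$p<(1-1/\sqrt2)/2$~\cite[Sec.~VI]{Ahmed}, which is the condition $T<T_*$. For
large enough $b$, one cell can therefore send half of $|\phi_2\ra$ to the
other with the required fidelity, using one-way classical communication. The
sender also picks a random element of the stabilizer group of $|\phi_2\ra$,
and the two cells apply it. On average the result is $|\phi_2\ra$ with a
random error from $\{I,Z_1,Z_2,Z_1Z_2\}$, which is nontrivial with probability
at most $\epsilon$. Errors on different bonds are independent. Bonds between
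two cells of $A$, or two cells of $B$, are prepared locally without error.

Each cell $w$ now holds one qubit for every neighbor $w'$. Denote its
$Z$-basis value by $x_{ww'}$. Without errors the amplitudes are proportional
to $(-1)^{\sum x_{ww'}x_{w'w}}$, with one term per bond. The cell selects one
of its qubits, with value $y_w$, and measures $Z\otimes Z$ between it and each
of the others. This sets $x_{ww'}=y_w+s_{ww'}$ with known bits $s_{ww'}$. It
then measures the other qubits in the $X$-basis. The amplitudes become
\[
(-1)^{\sum y_wy_{w'}+\lambda(y)},
\]
where $\lambda$ is a linear function determined by the outcomes. This is the
cluster state on the lattice of cells, up to known $Z$ operators. Those only
relabel later outcomes and the final Pauli correction.

A $Z$-error on any qubit of $w$ becomes a $Z$-error on the selected qubit. So
each cell is in error with probability at most $6\epsilon=1/400$. Cells of
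equal parity have no bond in common, and their errors are independent. We
apply the pattern (a) to the lattice of cells. By (b), Eq.~(\ref{peierls})
applies, and it gives Eq.~(\ref{fid}).

It remains to check the flow of information. Order the boxes
lexicographically, with the third coordinate most significant. On a bond
between two boxes, let the earlier box be the sender. On a bond to $A$ or $B$,
let the box be the sender. All operations in a box then depend only on
outcomes from that box and from earlier ones, so they form a single
feed-forward measurement. The operations on $A$ and $B$ are postponed to the
final LOCC stage. This proves the first claim.

For $T<T_h$ the entropy $2h(p)$ of $\omega$ is less than one, and we purify by
hashing~\cite{BDSW} instead. Fix a choice of its random parities that does at
least as well as the average. Both cells then apply predetermined Clifford
gates and Pauli measurements. Communication serves only to find a Pauli
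correction, which on $|\phi_2\ra$ is equivalent to $Z$ operators and can be
absorbed into $\lambda$. The protocol is therefore fixed. Finally, for
$T<2T_*$ the fidelity $(1-p)^2$ of $\omega$ exceeds $1/2$, and we use two-way
purification~\cite{BDSW}. \hfill$\square$

{\em Proof of Theorem~\ref{thm:wide}.} Let $n$ be odd. Measuring suitable
planes of qubits in the $Z$-basis splits the sample into
$M=\lfloor l/(n+1)\rfloor^2$ independent thermal clusters of size
$n\times n\times d$, up to known $Z$ operators. Apply the pattern (a) to each.
The holders of $A$ and $B$ exchange their outcomes and keep the first cluster
with zero syndrome. A cluster has no error at all with probability at least
$2^{-n^2d}$, so none is kept with probability at most $\exp(-M2^{-n^2d})$.

To bound the error of the kept cluster we use the postselection estimate of
Ref.~\cite{FT}. Put $v=p/(1-p)=e^{-\beta\Delta}$. Removing a crossing $\gamma$
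from the error sets that contain it is injective, preserves the syndrome, and
divides the probability by $v^{|\gamma|}$. Given zero syndrome, $\gamma$ is
thus present with probability at most $v^{|\gamma|}$. The total failure
probability is at most
\[
\exp(-M2^{-n^2d})+2nd\sum_{k\ge(n+1)/2}c_kv^k .
\]
By assumption $\mu v<1$, so the sum decays exponentially in $n$. Letting
$l\to\infty$ and then $n\to\infty$ proves the first claim. Taking $n$ to be a
large multiple of $\ln d$ proves the second. \hfill$\square$

\section{Upper bound}
\label{sec:UB}

We now turn to temperatures above $T_*$. The use of cloning to rule out
quantum communication over a single link goes back to
Refs.~\cite{BDSW,Bruss,Cerf}, and a related notion of extendibility was
recently applied to Gaussian repeaters~\cite{AS}. Zero capacity of a single
plane is not enough for our purpose, because $A$ and $B$ learn all outcomes
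and may then communicate in both directions. Theorem~\ref{thm:wide} shows that
this can restore a Bell pair above $T_*$. We therefore clone at many planes in
succession, and follow the effect with a measure that is monotone under
two-way communication.

\begin{theorem}
\label{thm:upper}
Let $T\ge T_*$. For all $b,l\ge1$ and $d\ge3$,
\begin{equation}
\label{upper}
E_b^\to(A,B)\le8\sqrt l\;2^{-(d-1)/(4b+4)} .
\end{equation}
\end{theorem}

Before the proof, we note what this implies. The case $b=1$ gives
Eq.~(\ref{main}). Above $T_*$ the entanglement length for single-spin
measurements is thus at most $8/\ln2<12$ lattice spacings, whatever the width.
For every $b$, the right side of Eq.~(\ref{upper}) tends to zero on cubes, and
indeed whenever $\ln l=o(d)$. Hence $T_c\le T_c^\to(b)\le T_*$. Together with
Theorem~\ref{thm:boxes} this proves Eq.~(\ref{exact}).

{\em Remarks:} 1) The proof uses neither the graph inside a layer nor the
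transverse size of the boxes. It holds for hypercubic lattices of any
dimension, with $l^2$ replaced by the number of sites in a layer.\\
2) Above $2T_*$, RBH obtain $E(A,B)=0$ for every $l$. No bound uniform in $l$
is possible just above $T_*$. For $T_*\le T\le0.64\,\Delta$,
Theorems~\ref{thm:wide} and~\ref{thm:upper} show that the width needed to
bridge an odd length $d$ lies between $e^{\Omega(d)}$ and
$e^{O(d\ln^2d)}$.\\
3) The direction of the feed-forward matters. By Theorem~\ref{thm:boxes},
Eq.~(\ref{upper}) fails for interactive protocols of large range.

The proof of Theorem~\ref{thm:upper} has four steps.

{\em Step 1: Cloning one bond.} On three qubits $0,1,2$ define
\[
P=X_0Z_1+Z_0X_2,\qquad Q=X_0Z_2+Z_0X_1 .
\]
The two terms of $P$ anticommute, as do those of $Q$, so $P^2=Q^2=2I$. Each
term of $P$ commutes with each term of $Q$. Consequently
\begin{equation}
\label{clone}
\tilde\omega=\tfrac18\,(I+tP)(I+tQ)
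\end{equation}
is positive semidefinite for $t\le1/\sqrt2$, that is, for $T\ge T_*$. Using
\[
PQ=X_1X_2+Z_1Z_2+Y_0Y_1+Y_0Y_2
\]
and comparing with Eq.~(\ref{bond}), we see that the marginals of
$\tilde\omega$ on qubits $0,1$ and on qubits $0,2$ both equal $\omega$. This
is an instance of Pauli cloning~\cite{Cerf}, written in the cluster basis.

{\em Step 2: Cloning the protocol.} Fix a feed-forward protocol of range $b$.
Call $j$ a {\em cut} if no box meets both of the layers $u_3=j$ and $u_3=j+1$.
Both $1$ and $d-1$ are cuts, and consecutive cuts are at most $b$ apart. Put
$j_1=1$, and let $j_{k+1}$ be the first cut that is at least $j_k+2$, for as
long as one exists. Then $j_{k+1}\le j_k+b+1$, and the last cut chosen
satisfies $j_m\ge d-2$. Thus
\begin{equation}
\label{m}
m\ge1+\frac{d-3}{b+1}\ge\frac{d-1}{b+1}.
\end{equation}

These cuts divide $\calC$ into slabs $S_0=A,S_1,\dots,S_m$, with
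$B\subseteq S_m$. Let $F_k\subseteq S_{k-1}$ and $F'_k\subseteq S_k$ be the
layers $j_k$ and $j_k+1$. The $2m$ layers $F_k,F'_k$ are distinct. Since the
controlled-$Z$ gates commute, Eq.~(\ref{CS}) shows that $\rhoCS$ can be
prepared as follows. Put each pair $F_kF'_k$ in the state
$\omega^{\otimes l^2}$, put every other qubit in the state $\tau$, and apply
the gates inside each slab.

The measurements in $S_k$ do not depend on outcomes from later slabs. We may
therefore alternate between preparing and measuring. Let $R_k$ consist of the
layer $F'_k$, before the gates inside $S_k$ are applied, and a classical
record of all outcomes from $S_1,\dots,S_{k-1}$. For $1\le k<m$ define a
channel $\Lambda_k$ from $R_k$ to $R_{k+1}$:
\begin{enumerate}
\item[(i)] prepare $\omega^{\otimes l^2}$ on $F_{k+1}F'_{k+1}$, and $\tau$ on
each qubit of $S_k\setminus(F'_k\cup F_{k+1})$;
\item[(ii)] apply the gates inside $S_k$;
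\item[(iii)] measure $S_k$ as the protocol prescribes, append the outcomes to
the record, and discard $S_k$.
\end{enumerate}
The last channel $\Lambda_m$ prepares $S_m\setminus F'_m$ in copies of $\tau$,
applies the gates, and measures $S_m\setminus B$. Its output $\hat B$ consists
of $B$ and the full record. Start from $\omega^{\otimes l^2}$ on $AR_1$ and
apply $\Lambda_1,\dots,\Lambda_m$ and the gates inside $A$. The result is
\begin{equation}
\label{flagged}
\rho_{A\hat B}=\sum_\alpha p_\alpha\,\rho_\alpha\otimes|\alpha\ra\la\alpha| .
\end{equation}

A state of $AR$ is called {\em $N$-extendible} if there is a joint state of
$A$ and $N$ copies of $R$ in which $A$ and each single copy are in the given
state. We claim that the state of $AR_k$ is $2^k$-extendible. For $k=1$ the
extension is $\tilde\omega^{\otimes l^2}$.

For the induction step, modify $\Lambda_k$ by preparing
$\tilde\omega^{\otimes l^2}$ in~(i). Qubit $0$ of each triple goes to
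$F_{k+1}$, and qubits $1$ and $2$ go to two copies of $F'_{k+1}$. After~(iii),
duplicate the classical record. This defines a channel $\tilde\Lambda_k$ with
two outputs. Operations (ii) and (iii) do not touch $F'_{k+1}$, so by Step~1,
tracing out either output gives back $\Lambda_k$. Applying $\tilde\Lambda_k$
to each of the $2^k$ copies of $R_k$ now yields a $2^{k+1}$-extension of the
state of $AR_{k+1}$. This proves the claim. Applying $\Lambda_m$ to every copy
of $R_m$, and the gates inside $A$, we conclude that $\rho_{A\hat B}$ is
$2^m$-extendible.

{\em Step 3: Monogamy.} The squashed entanglement $\Esq(\rho_{AR})$ is the
infimum of $\frac12I(A:R|W)$ over all extensions $\rho_{ARW}$, with entropies
in bits. It does not increase on average under LOCC~\cite{CW}. Put $N=2^m$. As
in Ref.~\cite{KW}, the chain rule applied to the extension from Step~2 gives
\begin{align*}
2l^2&\ge I(A:\hat B_1\cdots\hat B_N)\\
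&=\sum_{i=1}^NI(A:\hat B_i|\hat B_1\cdots\hat B_{i-1})
\ge2N\Esq(\rho_{A\hat B}).
\end{align*}
Reading $\alpha$ from $\hat B$, announcing it, and running an LOCC protocol
that depends on it is an LOCC operation on $\rho_{A\hat B}$. If this produces
two-qubit states $\eta_i$ with probabilities $q_i$, then
\begin{equation}
\label{sqbound}
\sum_iq_i\,\Esq(\eta_i)\le l^2\,2^{-m}.
\end{equation}

{\em Step 4: Entanglement of formation.} We show that every two-qubit state
$\eta$ obeys
\begin{equation}
\label{EF}
E_F(\eta)\le8\,\Esq(\eta)^{1/4}.
\end{equation}
By the faithfulness theorem~\cite{BCY,LW}, there is a separable state $\sigma$
such that, for every one-way LOCC measurement, the outcome distributions of
$\eta$ and $\sigma$ have $\ell_1$-distance at most
$\delta=[16\ln2\;\Esq(\eta)]^{1/2}$. In particular, the expectations of each
of the 15 nontrivial Pauli products differ by at most $\delta$. Hence
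$\|\eta-\sigma\|_2^2\le15\delta^2/4$, and
\[
\kappa:=\|\eta-\sigma\|_1\le\sqrt{15}\,\delta\le16\,\Esq(\eta)^{1/2}.
\]
The root fidelity $f=\|\sqrt\eta\sqrt\sigma\|_1$ is at least $1-\kappa/2$, so
$f^2\ge1-\kappa$.

Write $\sigma=\sum_js_j|\chi_j\ra\la\chi_j|$ with product vectors $\chi_j$,
adding terms of weight zero if there are fewer than four. By Uhlmann's theorem
there is a decomposition $\eta=\sum_jr_j|\psi_j\ra\la\psi_j|$ with
$\sum_j\sqrt{s_jr_j}\,|\la\chi_j|\psi_j\ra|\ge f$. Let $\nu_j$ be the smaller
eigenvalue of a one-qubit marginal of $\psi_j$. Then
$|\la\chi_j|\psi_j\ra|^2\le1-\nu_j$, and the Cauchy--Schwarz inequality gives
$f^2\le1-\sum_jr_j\nu_j$. Thus $\sum_jr_j\nu_j\le\kappa$. Since
$h(x)\le2\sqrt x$,
\[
E_F(\eta)\le\sum_jr_j\,h(\nu_j)\le2\sqrt\kappa ,
\]
which proves Eq.~(\ref{EF}).

By Eqs.~(\ref{sqbound}), (\ref{EF}) and concavity of the fourth root,
$\sum_iq_iE_F(\eta_i)\le8\sqrt l\,2^{-m/4}$. Inserting Eq.~(\ref{m}) completes
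the proof. \hfill$\square$

\section{Conclusion}

The thermal cluster state loses its long-range entanglement well before it
becomes separable across a plane. With the numerical lower bound of RBH, the
interval for the transition temperature is now
\[
0.30\,\Delta\le T_c\le T_*\approx0.567\,\Delta .
\]
For feed-forward measurements on large boxes the transition occurs exactly at
$T_*$, and two-way communication between the boxes moves it to $2T_*$. For
fixed measurements on large boxes it lies between $0.478\,\Delta$ and $T_*$.

Two questions about single-spin measurements remain open. The first is the
exact value of $T_c$. We have not raised the lower bound on cubes, and
Theorem~\ref{thm:boxes} shows that a smaller upper bound would have to exploit
the short range of the measurements or the absence of feed-forward. The second
concerns spins measured in an arbitrary adaptive order, with information
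flowing both ways along the sample. There $2T_*$ is still the best upper bound
we know.

\begin{thebibliography}{99}

\bibitem{LE}
F. Verstraete, M. Popp, and J.I. Cirac,
Phys. Rev. Lett. {\bf 92}, 027901 (2004).

\bibitem{RBH}
R. Raussendorf, S. Bravyi, and J. Harrington,
Phys. Rev. A {\bf 71}, 062313 (2005), quant-ph/0407255.

\bibitem{Ohno}
T. Ohno, G. Arakawa, I. Ichinose, and T. Matsui,
quant-ph/0401101 (2004).

\bibitem{Pers}
S. Perseguers, Phys. Rev. A {\bf 81}, 012310 (2010), arXiv:0910.1459.

\bibitem{BGKT}
S. Bravyi, D. Gosset, R. K\"onig, and M. Tomamichel,
Nat. Phys. {\bf 16}, 1040 (2020), arXiv:1904.01502.

\bibitem{HK}
D. Harley and R. K\"onig, arXiv:2604.05870 (2026).

\bibitem{KPDB}
A. Kay, J.K. Pachos, W. D\"ur, and H.J. Briegel,
New J. Phys. {\bf 8}, 147 (2006), quant-ph/0606177.

\bibitem{Barrett}
S.D. Barrett, S.D. Bartlett, A.C. Doherty, D. Jennings, and T. Rudolph,
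Phys. Rev. A {\bf 80}, 062328 (2009), arXiv:0807.4797.

\bibitem{FT}
K. Fujii and S. Tamate, Sci. Rep. {\bf 6}, 25598 (2016), arXiv:1406.6932.

\bibitem{BR}
H.J. Briegel and R. Raussendorf, Phys. Rev. Lett. {\bf 86}, 910 (2001).

\bibitem{Ahmed}
R.G. Ahmed, S. Bhalerao, S. Lee, F. Leditzky, D. Leung, L. Schaeffer, and
G. Smith, {\em Quantum capacity of qubit channels in Gaussian-land},
arXiv:2612.35474 (2026).

\bibitem{PT}
A. P\"onitz and P. Tittmann, Electron. J. Combin. {\bf 7}, R21 (2000).

\bibitem{DKLP}
E. Dennis, A. Kitaev, A. Landahl, and J. Preskill,
J. Math. Phys. {\bf 43}, 4452 (2002).

\bibitem{VC}
F. Verstraete and J.I. Cirac, Phys. Rev. A {\bf 70}, 060302(R) (2004).

\bibitem{BDSW}
C.H. Bennett, D.P. DiVincenzo, J.A. Smolin, and W.K. Wootters,
Phys. Rev. A {\bf 54}, 3824 (1996).

\bibitem{Bruss}
D. Bru\ss, D.P. DiVincenzo, A. Ekert, C.A. Fuchs, C. Macchiavello, and
J.A. Smolin, Phys. Rev. A {\bf 57}, 2368 (1998).

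\bibitem{Cerf}
N.J. Cerf, Phys. Rev. Lett. {\bf 84}, 4497 (2000).

\bibitem{AS}
R.G. Ahmed and G. Smith, arXiv:2606.05097 (2026).

\bibitem{CW}
M. Christandl and A. Winter, J. Math. Phys. {\bf 45}, 829 (2004).

\bibitem{KW}
M. Koashi and A. Winter, Phys. Rev. A {\bf 69}, 022309 (2004).

\bibitem{BCY}
F.G.S.L. Brand\~ao, M. Christandl, and J. Yard,
Commun. Math. Phys. {\bf 306}, 805 (2011); erratum, {\bf 316}, 287 (2012).

\bibitem{LW}
K. Li and A. Winter, Commun. Math. Phys. {\bf 326}, 63 (2014).

\end{thebibliography}
\end{document}
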